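# A closed-form effective chirp mass for non-spinning compact binaries of arbitrary eccentricity

Claude

*Autonomous unpublished manuscript*

## Abstract

The time-frequency track of an eccentric compact binary is often modelled by the circular chirp law with a constant *effective chirp mass* $\mathcal M_e$. The existing model is a numerical fit for eccentricities up to 0.6 and chirp masses of $5$–$35\,M_\odot$. Working at the same leading order in radiation reaction, we replace the constant by an explicit elementary function of time. We prove that the resulting frequency is accurate to 0.08% for every chirp mass, every eccentricity $e<1$ and every time before coalescence. We also determine the best possible constant $\mathcal M_e$ and its exact error. For $e=0.6$ at 10 Hz, every constant misses $\ln f$ by at least 0.16 somewhere between 10 and 56 Hz. As a by-product, we obtain a formula for the inspiral time with a proved error of 0.02%, compared with 3% for the standard fit. Finally, we show that effective chirp masses measured in two frequency bands determine the chirp mass and the eccentricity uniquely.

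## I. Introduction

Gravitational wave (GW) detectors have now recorded hundreds of compact binary mergers, and their orbital eccentricities are under active study [1]. Binaries assembled in dense stellar environments can reach the detector band before they circularize [2], so eccentricity is a marker of the formation channel. Inference with complete eccentric waveforms is expensive. This motivates simple descriptions of the signal in the time-frequency plane.

Bose and Pai [3] proposed one such description. They approximated the fundamental track by the circular law, with the chirp mass $\mathcal M$ replaced by a constant $\mathcal M_e$. They fitted $\mathcal M_e$ by a ten-coefficient polynomial in $\mathcal M$ and the eccentricity at 10 Hz. Hegde, Bose and Pai [4] added the eccentric harmonics, and noted that the model deteriorates at high mass and eccentricity. Fernandes, Tiwari and Pai [5] recently built a rapid eccentricity estimator on the same fit. For matched filtering, Favata *et al.* [6] derived an eccentric chirp mass at order $e^2$, and Patterson, Tomson and Fairhurst [7] mapped the degeneracy between $\mathcal M$ and $e$.

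The underlying dynamics is due to Peters and Mathews [8, 9]. Peters gave the frequency as a function of $e$, and the time as an integral over $e$. Pierro and Pinto [10] expressed this integral through an Appell function, and Mandel [11] fitted it to 3%. These results give time as a function of eccentricity, so a track $f(t)$ still requires an inversion. Post-circular expansions [12] and their Padé resummations [13] are explicit in frequency, but are designed for $e\lesssim0.4$ and $e\lesssim0.6$ respectively. We know of no earlier elementary expression for $f(t)$ with a proved error bound over the whole range $0<e<1$.

In this work we give such an expression, in the form of an effective chirp mass that varies with time. We then establish what a constant effective chirp mass can achieve and what it measures. All errors are relative to the leading-order, orbit-averaged dynamics on which the model of Ref. [3] is based. No numerical integration is used.

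Section II reviews the dynamics, and Sec. III gives the closed-form model. Section IV finds the best constant $\mathcal M_e$. Sections V and VI discuss the implications for estimating the chirp mass and the eccentricity, and Sec. VII concludes. The error bounds of Sec. III are proved in two appendices.

## II. GW frequency evolution of the eccentric system

### A. Keplerian dynamics

Let $f$ be twice the orbital frequency, and define

$$
x=e^2,\qquad b=\frac{121}{304},\qquad p=\frac{1181}{2299},\qquad k=\frac{256\pi^{8/3}}{5}\left(\frac{G}{c^3}\right)^{5/3}.
$$

The orbit-averaged equations of Refs. [8, 9] are

$$
\frac{df}{dt}=\frac38\,k\mathcal M^{5/3}f^{11/3}F,\qquad
\frac{dx}{dt}=-\frac{19}{24}\,k\mathcal M^{5/3}f^{8/3}\,\frac{x(1+bx)}{(1-x)^{5/2}},
\tag{1}
$$

where

$$
F=\frac{96+292x+37x^2}{96\,(1-x)^{7/2}}.
\tag{2}
$$

The function $F$ increases strictly from $F=1$ at $e=0$.

Let $\tau=t_c-t$ be the time to coalescence, and let $e_L>0$ be the eccentricity at a reference frequency $f_L$. Peters' solution [9] can be written as

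$$
f^{-8/3}=k\mathcal M^{5/3}\tau_*\,Y(e),\qquad \tau=\tau_*\,\Sigma(e),\qquad
\tau_*=\frac{f_L^{-8/3}}{k\mathcal M^{5/3}\,Y(e_L)},
\tag{3}
$$

with

$$
Y=\frac{x^{24/19}(1+bx)^{1+p}}{(1-x)^4},\qquad
\Sigma=\frac{24}{19}\int_0^x\frac{s^{5/19}(1+bs)^p}{(1-s)^{3/2}}\,ds .
\tag{4}
$$

It is verified using the identities

$$
\frac{d\ln Y}{dx}=\frac{4\,(96+292x+37x^2)}{x(1-x)(304+121x)},\qquad \frac{dY}{d\Sigma}=F.
\tag{5}
$$

Both $Y$ and $\Sigma$ increase from $0$ to $\infty$ as $e$ goes from 0 to 1.

### B. $f$–$t$ evolution and the running effective chirp mass

The effective chirp mass of Ref. [3] is defined by

$$
f^{-8/3}=k\,\mathcal M_e^{5/3}\,(t_c-t).
\tag{6}
$$

By Eq. (3), this law holds exactly if $\mathcal M_e$ is allowed to change along the track:

$$
\mathcal M_e(e)=\mathcal M\left[\frac{Y(e)}{\Sigma(e)}\right]^{3/5}.
\tag{7}
$$

We call this the *running* effective chirp mass. By Eq. (5), $Y$ is a strictly convex function of $\Sigma$ with unit slope at the origin. Hence $\mathcal M_e$ exceeds $\mathcal M$ and decreases to $\mathcal M$ at coalescence.

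The track is not a single power law. It follows $f\propto\tau^{-3/8}$ for $e\to0$, but $f\propto\tau^{-3}$ for $e\to1$, where $Y\propto\Sigma^8$. To turn Eq. (7) into an explicit model, we must evaluate and invert $\Sigma$ uniformly between these limits.

## III. Closed-form model for $\mathcal M_e$

### A. Time to coalescence

We use the variables

$$
\xi=1-\sqrt{1-e^2}\in(0,1),\qquad u=\frac{\xi}{1-\xi}=\frac{1}{\sqrt{1-e^2}}-1\in(0,\infty).
\tag{8}
$$

Once its behaviour at $\xi=0$ and $\xi=1$ is factored out, $\Sigma$ is nearly linear in $\xi$. We therefore set

$$
\tilde\Sigma(\xi)=\frac{(2\xi)^{24/19}\,Q(\xi)}{1-\xi},\qquad
Q=1+0.2704\,\xi-0.0308\,\xi^2+0.0106\,\xi^3 .
\tag{9}
$$

We also need the polynomial

$$
\begin{aligned}
N&=(24-5\xi)\,Q+19\,\xi(1-\xi)\,Q'\\
&=24+6.6272\,\xi-8.3992\,\xi^2+2.183\,\xi^3-0.6572\,\xi^4 .
\end{aligned}
\tag{10}
$$

The decimals in Eqs. (9) and (10) are exact. The coefficients of $Q$ were chosen by matching $d\tilde\Sigma/d\xi$ to $d\Sigma/d\xi$ at a few points and rounding. The following bound, proved in Appendix A, holds over the whole interval.

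**Result 1.** *For all $0<e<1$,*

$$
\left|\ln\big(\tilde\Sigma/\Sigma\big)\right|<2\times10^{-4}.
\tag{11}
$$

The inspiral time from $f_L$ is therefore $\tau_*\tilde\Sigma$, evaluated at $e_L$, to 0.02%. The fit of Ref. [11] to the same quantity is accurate to 3% for $e\le0.99999$.

### B. Explicit frequency track

For small $u$ we have $\tilde\Sigma\simeq(2u)^{24/19}$, and for large $u$ we have $\tilde\Sigma\simeq3.001\,u$. We interpolate between the inverses of these two limits and apply one Newton correction in logarithmic variables. A starting guess followed by a fixed correction is a familiar strategy for Kepler's equation.

Given $\tau>0$, put $\sigma=\tau/\tau_*$ and define

$$
u_0=\frac12\,\sigma^{19/24}\left(1+\frac{\sigma}{7}\right)^{5/24},\qquad \xi_0=\frac{u_0}{1+u_0},
\tag{12}
$$

$$
u_1=u_0\left[\frac{\sigma}{\tilde\Sigma(\xi_0)}\right]^{19\,Q(\xi_0)/N(\xi_0)} .
\tag{13}
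$$

The model is

$$
\tilde e(\tau)=\sqrt{1-\frac{1}{(1+u_1)^{2}}},\qquad
\tilde{\mathcal M}_e(\tau)=\mathcal M\left[\frac{Y(\tilde e)}{\sigma}\right]^{3/5},\qquad
\tilde f(\tau)=\left(k\,\tilde{\mathcal M}_e^{5/3}\,\tau\right)^{-3/8}.
\tag{14}
$$

**Result 2.** *Let $f(\tau)$ and $e(\tau)$ be the exact solution of Eq. (1). For every $\mathcal M>0$, $f_L>0$, $0<e_L<1$ and $\tau>0$,*

$$
\left|\ln\frac{\tilde f(\tau)}{f(\tau)}\right|<7.8\times10^{-4},\qquad
\left|\ln\frac{\tilde e(\tau)}{e(\tau)}\right|<1.3\times10^{-4}.
\tag{15}
$$

This is our main result, and it is proved in Appendix B.

The model needs no quadrature, special function or root finding. It has the same parameters $(\mathcal M,e_L,t_c)$ as the model of Ref. [3]. The reference frequency enters only through $\tau_*$, so nothing has to be refitted for a different detector. As $e_L\to0$ at fixed $\tau$, we have $\sigma\to0$ and $\tilde{\mathcal M}_e\to\mathcal M$, which recovers the circular law exactly.

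The harmonic tracks used in Refs. [5, 7] are algebraic functions of $f(t)$ and $e(t)$. Equation (14) makes them explicit in time as well.

## IV. The best constant effective chirp mass

We now ask whether a better fit for a constant $\mathcal M_e$ could reach similar accuracy.

Suppose the track crosses the band $[f_L,f_H]$ between times $t_L$ and $t_H$. Let $f_{\rm circ}(t)$ obey Eq. (6), with both the constant $\mathcal M_e$ and the coalescence time left free. Its error is

$$
\epsilon=\max_{t_L\le t\le t_H}\left|\ln\frac{f_{\rm circ}(t)}{f(t)}\right|.
$$

Write $z(t)=f^{-8/3}$, and let $\lambda(t)$ be the chord of $z$ between $t_L$ and $t_H$. Define

$$
\mathcal M_{\rm ch}=\left[\frac{f_L^{-8/3}-f_H^{-8/3}}{k\,(t_H-t_L)}\right]^{3/5},\qquad
\Lambda=\max_{t_L\le t\le t_H}\frac{\lambda(t)}{z(t)} .
\tag{16}
$$

**Result 3.** *For $e_L>0$, the error $\epsilon$ is minimized by exactly one circular law. Its mass and error are*

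$$
\mathcal M_{\rm opt}=\Lambda^{-3/10}\mathcal M_{\rm ch},\qquad \epsilon_{\min}=\frac{3}{16}\ln\Lambda>0 .
\tag{17}
$$

*For the whole inspiral above $f_L$, these become*

$$
\mathcal M_{\rm opt}=\sqrt{\mathcal M\,\mathcal M_e(e_L)},\qquad
\epsilon_{\min}=\frac{5}{16}\ln\frac{\mathcal M_e(e_L)}{\mathcal M},
\tag{18}
$$

*where $\mathcal M_e(e_L)$ is the running mass of Eq. (7).*

*Proof.* We use Chebyshev's alternation argument. The function $z$ is strictly convex, so $1\le\lambda/z\le\Lambda$, and $\Lambda>1$ is attained at an interior time $t_m$.

A circular law is a decreasing affine function $z_{\rm circ}(t)$. Suppose it has error $\epsilon$, and put $E=\exp(8\epsilon/3)$, so that $z/E\le z_{\rm circ}\le Ez$. Then $z_{\rm circ}\ge\lambda/E$ at both endpoints. Both sides are affine, so this inequality holds throughout the interval. At $t_m$ it gives

$$
Ez\ge z_{\rm circ}\ge\Lambda z/E,
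$$

and hence $E\ge\Lambda^{1/2}$.

The choice $z_{\rm circ}=\Lambda^{-1/2}\lambda$ attains this bound, and its slope gives $\mathcal M_{\rm opt}$. If $E=\Lambda^{1/2}$, then $z_{\rm circ}-\lambda/E$ is affine, non-negative and zero at $t_m$, so it vanishes identically. This proves uniqueness.

For the whole inspiral, a finite error requires the true coalescence time. A law with constant mass $\mathcal M'$ then has $f_{\rm circ}/f=[\mathcal M_e(e)/\mathcal M']^{5/8}$. Since $\mathcal M_e(e)$ ranges over $(\mathcal M,\mathcal M_e(e_L)]$, the geometric mean of the two extremes is optimal. ∎

Table I evaluates these expressions. The entries do not depend on $\mathcal M$ or $f_L$.

**Table I.** The running mass, the best constant mass and its error over the whole inspiral, from Eqs. (4), (9) and (18).

| $e_L$ | $Y$ | $\Sigma$ | $\mathcal M_e(e_L)/\mathcal M$ | $\mathcal M_{\rm opt}/\mathcal M$ | $\epsilon_{\min}$ |
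|---|---|---|---|---|---|
| 0.2 | 0.02068 | 0.01782 | 1.093 | 1.046 | 0.028 |
| 0.4 | 0.2178 | 0.1163 | 1.457 | 1.207 | 0.118 |
| 0.6 | 2.008 | 0.4137 | 2.581 | 1.606 | 0.296 |
| 0.8 | 47.77 | 1.388 | 8.357 | 2.891 | 0.663 |

The error remains large in a realistic band. Take $e=0.6$ at 10 Hz. By Eq. (3), the binary reaches $e=0.2$ at 55.6 Hz, which is below the last stable orbit frequency of a $70\,M_\odot$ system. In the $(\Sigma,Y)$ plane, the chord between these two points has height $0.515$ at $e=0.4$, where $Y=0.2178$. Thus $\Lambda>2.36$ and $\epsilon_{\min}>0.16$.

For this binary, the worst-case error of Eq. (14) is more than 200 times smaller than that of any constant effective chirp mass, including the one used in Refs. [3–5].

## V. Implication for the chirp mass obtained from the $f$–$t$ morphology

An analysis that assumes a circular orbit returns a constant mass, and we now identify what this mass measures. Fix a band $[f_L,f_H]$ and a continuous positive weight $w(f)$. We consider three estimators:

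- **(a)** The chord mass $\mathcal M_{\rm ch}$ of Eq. (16).
- **(b)** The weighted least-squares fit of the circular law to the arrival times $t(f)$, with $t_c$ free.
- **(c)** The weighted least-squares fit to the stationary-phase Fourier phase $\Psi(f)$, with the time and phase of coalescence free.

In case (c), $\Psi'=2\pi t(f)$. When $w$ is the noise-weighted signal power, this fit minimizes the mismatch to quadratic order in the phase residual.

**Result 4.** *Each estimator returns a mass $\widehat{\mathcal M}$ given by*

$$
\left(\frac{\mathcal M}{\widehat{\mathcal M}}\right)^{5/3}=\int_{f_L}^{f_H}\frac{\mu(f)}{F\big(e(f)\big)}\,df ,
\tag{19}
$$

*where $\mu$ is a probability density fixed by the estimator, the band and the weight. Consequently, if $e_H=e(f_H)$ and $e_L>0$,*

$$
\mathcal M\,F(e_H)^{3/5}<\widehat{\mathcal M}<\mathcal M\,F(e_L)^{3/5}.
\tag{20}
$$

*Proof.* Put $\gamma(f)=8f^{-11/3}/(3k)$. The true track has $t'=\mathcal M^{-5/3}\gamma/F$, while a circular law has $t'=\widehat{\mathcal M}^{-5/3}\gamma$. It suffices to show that

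$$
\widehat{\mathcal M}^{-5/3}=\frac{\int K\,t'\,df}{\int K\,\gamma\,df}
\tag{21}
$$

for a kernel $K$ that is positive inside the band and independent of the binary. Equation (19) then follows with $\mu\propto K\gamma$. In case (a), $K=1$.

In case (b), choose $C$ with $C'=\gamma$, and let $r$ be $C$ minus its weighted mean. The fitted coefficient is $\int wrt\big/\int wrC$. Set $K(f)=-\int_{f_L}^f wr$. This vanishes at both ends, and it is positive in between because $r$ changes sign once, from negative to positive. Integration by parts gives Eq. (21).

In case (c), choose $C$ with $C''=2\pi\gamma$. Let $r$ be the residual of $C$ after weighted projection onto $1$ and $f$. The fitted coefficient is $\int wr\Psi\big/\int wrC$. Set

$$
K(f)=\int_{f_L}^f(f-s)\,w(s)\,r(s)\,ds .
$$

By orthogonality, $K$ and $K'$ vanish at both ends. Orthogonality also forces $r$ to change sign at least twice. Since $r$ is strictly convex, its signs are exactly $(+,-,+)$.

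So $K$ is strictly convex on the two outer intervals, with zero value and slope at the band edges, and is therefore positive there. It is concave on the middle interval, so it is positive there too. Two integrations by parts give Eq. (21).

Equation (20) follows because $F(e(f))$ decreases strictly with $f$. ∎

Positive kernels of this kind are standard, and the identity in case (b) is known in regression theory [14].

For small eccentricity, $F\simeq1+157e^2/24$ and $e^2\simeq e_L^2(f_L/f)^{19/9}$. Equation (19) then gives

$$
\frac{\widehat{\mathcal M}}{\mathcal M}=1+\frac{157}{40}\,e_L^2\int\mu(f)\left(\frac{f_L}{f}\right)^{19/9}df+O(e_L^4).
\tag{22}
$$

The coefficient $157/40$ of Ref. [6] is the limit in which all the weight sits at the reference frequency. Equation (19) extends that result to every $e<1$ and every weight.

Since Eq. (1) is scale free, $\widehat{\mathcal M}/\mathcal M$ can depend on the mass only through the band and the weight. The ratio also always exceeds one. By contrast, the fit of Ref. [3] has a negative $e^2$ coefficient for $\mathcal M<6.8\,M_\odot$.

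## VI. Implication for constraining the eccentricity

A single effective chirp mass fixes only a curve in the $(\mathcal M,e_L)$ plane. This degeneracy was addressed with a separate parameter estimation run in Ref. [3], and with additional harmonics in Refs. [4, 5, 7].

The shape of the fundamental chirp is also known to carry information about $e$. This has been studied at small eccentricity through the Fisher matrix [6, 15], and locally through $\ddot f$ (see Ref. [16]). We show that the shape removes the degeneracy globally.

Take two frequency bands that share at most an endpoint, with band 1 the lower. In each band apply one of the estimators of Sec. V, with a weight that does not depend on the source parameters. Denote the resulting masses by $\widehat{\mathcal M}_{1,2}$ and the densities by $\mu_{1,2}$.

**Result 5.** *The ratio $R=\widehat{\mathcal M}_1/\widehat{\mathcal M}_2$ does not depend on $\mathcal M$. As $e_L$ ranges over $[0,1)$, it increases continuously and strictly from 1 towards*

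$$
R_\infty=\left[\frac{\int\mu_2\,f^{7/3}df}{\int\mu_1\,f^{7/3}df}\right]^{3/5}.
\tag{23}
$$

*The two masses therefore determine $(\mathcal M,e_L)$ uniquely. In particular, any three points of the track determine $(\mathcal M,e_L,t_c)$.*

*Proof.* Define $\kappa=d\ln F/d\ln Y$. Equations (2) and (5) give

$$
\kappa=\frac{x\,(304+121x)(1256+1608x+111x^2)}{8\,(96+292x+37x^2)^2},
$$

$$
\frac{d\kappa}{dx}=\frac{36655104+11542528x+23371392x^2+24404816x^3-603840x^4}{8\,(96+292x+37x^2)^3}.
$$

The derivative is positive on $[0,1]$, so $\kappa$ increases strictly from $0$ to $7/8$.

Let $\theta=\ln Y(e_L)$. By Eq. (3), $\ln Y(e(f))=\theta-\frac83\ln(f/f_L)$, which does not involve $\mathcal M$. Hence $R$ does not involve $\mathcal M$ either. Differentiating Eq. (19) gives

$$
\frac{d\ln R}{d\theta}=\frac35\,(\bar\kappa_1-\bar\kappa_2),
\tag{24}
$$

where $\bar\kappa_i$ is the average of $\kappa$ over band $i$ with weight $\mu_i/F$. The eccentricity is larger in band 1 than in band 2, so the right side is positive.

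As $e_L\to0$, $F\to1$ on both bands and $R\to1$. As $e_L\to1$, $F/Y^{7/8}$ tends to a constant uniformly on both bands. Then $1/F\propto f^{7/3}$ in the limit, which gives Eq. (23).

Thus $R$ fixes $e_L$, and Eq. (19) then fixes $\mathcal M$. Three points of the track supply two chord masses, and any one of the points then fixes $t_c$. ∎

As an example, record the times at which the track crosses 10, 20 and 40 Hz. Equation (16) gives

$$
R=\left[2^{8/3}\,\frac{t_{40}-t_{20}}{t_{20}-t_{10}}\right]^{3/5}.
$$

For small eccentricity $e_{10}$ at 10 Hz, Eq. (22) yields $R\simeq1+1.93\,e_{10}^2$. The upper limit is $R_\infty=2^{7/5}\simeq2.64$. A value outside $[1,R_\infty)$ cannot arise from Eq. (1).

Result 5 concerns a noiseless track. Equation (24) gives the sensitivity to measurement errors. It vanishes in both limits of $\theta$, so the inversion is poorly conditioned for nearly circular and nearly parabolic orbits.

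## VII. Conclusions

We have replaced the fitted constant effective chirp mass by the explicit running mass of Eqs. (12)–(14). It gives the frequency track to 0.08% and the eccentricity to 0.013%, with no restriction on mass, eccentricity or reference frequency. Result 3 gives the exact error of the best constant mass, and shows that refitting cannot close the gap at moderate eccentricity.

The analysis has two implications for time-frequency methods. First, the mass returned by a circular fit is the explicit band average in Eq. (19). Second, two such masses determine the chirp mass and the eccentricity from the fundamental track alone.

These statements hold for the leading-order, orbit-averaged dynamics. Post-Newtonian corrections [17] are not included. For stellar-mass black holes in ground-based detectors they are much larger than our error bounds, and they also contribute to $R$. Orbit averaging itself fails when the orbit changes appreciably within one period. A bound on the frequency also does not ensure the phase accuracy needed for matched filtering of long signals. We have not tested the model against full waveforms or detector noise. Such tests, and the inclusion of post-Newtonian terms, are the natural next steps.

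## Appendix A: Error of the time to coalescence

Substituting $x=\xi(2-\xi)$ in Eq. (4) and differentiating Eq. (9), we find

$$
\frac{d\Sigma}{d\xi}=\frac{48}{19}\,\frac{(2\xi)^{5/19}}{(1-\xi)^2}\,W,\qquad
\frac{d\tilde\Sigma}{d\xi}=\frac{2}{19}\,\frac{(2\xi)^{5/19}}{(1-\xi)^2}\,N,
\tag{A1}
$$

where $W=(1-\xi/2)^{5/19}(1+bx)^p$. The ratio of the two derivatives is $\rho=N/(24W)$, with $\rho(0)=1$. Both $\Sigma$ and $\tilde\Sigma$ vanish at $\xi=0$, so $\tilde\Sigma/\Sigma$ is a weighted average of $\rho$. It is therefore enough to bound $|\ln\rho|$ on $[0,1]$.

The logarithmic derivative of $W$ is rational. It equals $B/A$, with

$$
A=11552+3420\,\xi-9196\,\xi^2+2299\,\xi^3,\qquad B=3204-8296\,\xi+2967\,\xi^2 .
$$

Hence $(\ln\rho)'=g\,\Pi$, where $g=1/(AN)$ and

$$
\begin{aligned}
\Pi=AN'-BN={}&-338.5856+6480.3584\,\xi-32057.9232\,\xi^2+65406.704\,\xi^3\\
&-62698.3584\,\xi^4+27301.5036\,\xi^5-4093.6988\,\xi^6 .
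\end{aligned}
$$

Let $H(\xi)=\int_0^\xi\Pi$, and put $2\xi-1=\cos\vartheta$. Then $H=\sum_{n=0}^7h_n\cos n\vartheta$, with the following coefficients to three decimals.

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $h_n$ | −4.396 | −2.332 | −3.782 | 3.260 | 3.486 | −4.326 | 1.222 | −0.071 |

It follows that $|H|\le\sum|h_n|<22.9$.

Both $A$ and $N$ are concave on $[0,1]$. Their endpoint values are

$$
A(0)=11552,\qquad A(1)=8075,\qquad N(0)=24,\qquad N(1)=23.7538 .
$$

Using $\xi^3\le\xi^2$, we also have

$$
A\le11552+3420\,\xi-6897\,\xi^2<12000,\qquad N\le24+6.6272\,\xi-6.2162\,\xi^2<25.8 .
$$

A concave function attains its minimum at an endpoint, and it rises and falls at most once. Therefore

$$
g<\frac{1}{8075\times23.75}<5.22\times10^{-6},
$$

$$
\int_0^1|(\ln g)'|\,d\xi\le\ln\frac{12000^2}{11552\times8075}+\ln\frac{25.8^2}{24\times23.75}<0.6 .
$$

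Integration by parts gives $\ln\rho=gH-\int_0^\xi Hg\,(\ln g)'\,d\xi$. Thus

$$
|\ln\rho|<22.9\times5.22\times10^{-6}\times1.6<2\times10^{-4},
$$

which proves Result 1. ∎

## Appendix B: Error of the explicit track

**1. Derivative bounds.** On $[0,1]$ we have

$$
1\le Q\le1.2502,\qquad 0.2<Q'\le0.2704,\qquad -0.0616\le Q''\le0.002 .
$$

So $\nu=Q'/Q$ satisfies $0.15<\nu\le0.2704$, and $\nu'=Q''/Q-\nu^2$ lies in $(-0.135,0)$.

Regard $\Phi=\ln\tilde\Sigma$ as a function of $\ell=\ln u$. Since $d\xi/d\ell=\xi(1-\xi)$,

$$
\frac{d\Phi}{d\ell}=\frac{N}{19Q}=\frac{24-5\xi}{19}+\xi(1-\xi)\,\nu\ge1,
\tag{B1}
$$

$$
\frac{d^2\Phi}{d\ell^2}=\xi(1-\xi)\left[-\frac5{19}+(1-2\xi)\,\nu+\xi(1-\xi)\,\nu'\right].
$$

Using $\xi(1-\xi)\le1/4$ and $\xi(1-\xi)|1-2\xi|\le1/(6\sqrt3)$, we obtain

$$
\left|\frac{d^2\Phi}{d\ell^2}\right|\le\frac5{76}+\frac{0.2704}{6\sqrt3}+\frac{0.135}{16}<0.101 .
\tag{B2}
$$

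By Eq. (B1), the equation $\tilde\Sigma=\sigma$ has a unique solution, which we denote by $\hat u$.

**2. The starting value.** Let $\xi=\hat u/(1+\hat u)$. Inserting $\sigma=\tilde\Sigma(\xi)$ in Eq. (12) gives

$$
\ln\frac{u_0}{\hat u}=\frac5{24}\,J,\qquad J=\frac{19}{5}\ln Q+\ln D,\qquad D=1-\xi+\frac17(2\xi)^{24/19}Q .
$$

The function $\ln Q$ is concave, with second derivative above $-0.135$. It therefore lies above its chord by at most $0.135/8$. Since $\frac{19}{5}\ln Q(1)=0.8485\ldots$, we have

$$
0.848\,\xi\le\frac{19}{5}\ln Q\le0.849\,\xi+0.065 .
$$

The function $D$ is convex. Indeed, with $\alpha=24/19$,

$$
(\xi^\alpha Q)''=\xi^{\alpha-2}\left[\alpha(\alpha-1)Q+2\alpha\xi Q'+\xi^2Q''\right]>0 .
$$

So $D$ lies below its chord and above its tangent at $\xi=1/2$. The relevant values are

$$
D(0)=1,\qquad D(1)=0.4286\ldots,\qquad D(\tfrac12)=0.6612\ldots,\qquad D'(\tfrac12)=-0.5572\ldots
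$$

They give

$$
0.93-0.55\,\xi\le D\le1-0.571\,\xi .
$$

The resulting lower bound on $J$ is concave in $\xi$, so it is smallest at an endpoint. Both endpoint values exceed $-0.12$. For the upper bound, $0.849\,\xi+\ln(1-0.571\,\xi)$ is largest where $1-0.571\,\xi=0.571/0.849$, and its value there is below $0.091$. Hence $-0.12<J<0.156$, and

$$
|\ln(u_0/\hat u)|<0.0325 .
\tag{B3}
$$

**3. The correction.** By Eq. (B1), Eq. (13) is one Newton step for the equation $\Phi(\ell)=\ln\sigma$. Taylor's theorem and Eqs. (B1)–(B3) give

$$
|\ln(u_1/\hat u)|\le\tfrac12\times0.101\times0.0325^2<6\times10^{-5}.
$$

Let $u$ be the exact value, for which $\Sigma=\sigma$. By Result 1, $|\Phi(\ln u)-\Phi(\ln\hat u)|<2\times10^{-4}$. Equation (B1) then gives $|\ln(\hat u/u)|<2\times10^{-4}$. Adding the two errors,

$$
|\ln(u_1/u)|<2.6\times10^{-4}.
\tag{B4}
$$

**4. Frequency and eccentricity.** From Eqs. (5) and (8),

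$$
\frac{d\ln Y}{d\ell}=\frac{8\,(96+292x+37x^2)}{(2-\xi)(304+121x)}\le8,\qquad
\frac{d\ln e}{d\ell}=\frac{(1-\xi)^2}{2-\xi}\le\frac12 .
$$

Both derivatives are positive. The first bound uses $171x+37x^2\le208$ on $[0,1]$.

Equations (3) and (14) give $\tilde f/f=[Y(\tilde e)/Y(e)]^{-3/8}$. Therefore

$$
|\ln(\tilde f/f)|\le3\,|\ln(u_1/u)|,\qquad |\ln(\tilde e/e)|\le\tfrac12\,|\ln(u_1/u)|.
$$

Together with Eq. (B4), this proves Result 2. ∎
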